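\documentclass[11pt]{amsart}
\usepackage{geometry}
\calclayout
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{hyp}{Hypothesis}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Ex}[Theorem]{Example}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mptd}{\mathcal{P}(\mathbb{T}^d)}
\newcommand{\eps}{\epsilon}

\title[Stochastic optimal transport toward a Feller target]{Stochastic optimal transport toward a Feller target: sharp controllability and uniqueness for the singular Hamilton-Jacobi-Bellman equation}
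\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Bertucci's problem of transporting a probability measure to a random target which is revealed over time. The target is driven by an arbitrary Feller process on a compact space. For costs growing like $|z|^k$, $k>1$, we give a necessary and sufficient condition for the value to be finite, and another for the Hamilton-Jacobi-Bellman equation, with its singular terminal condition, to have a continuous viscosity solution. This solution is unique, although no rate of blow-up is prescribed. Uniqueness holds for all doubling costs and fails for some other convex costs. For a target translated by a Brownian noise of intensity $(T-t)^\gamma$, the problem is well posed exactly when $\gamma>\frac12-\frac1k$. The proofs rest on a comparison principle which only requires a continuous superlinear cost.
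\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
This paper is about the stochastic optimal transport problem of Bertucci \cite{B}. A probability measure on the torus is moved in continuous time, as in Benamou and Brenier \cite{BB}, and must coincide at time $T$ with a random measure $\nu_T$ which the controller discovers progressively. The value function $U$ is expected to solve a Hamilton-Jacobi-Bellman (HJB) equation on the set of probability measures, with a terminal datum equal to $0$ on the target and to $+\infty$ elsewhere. We determine when $U$ is finite and when the equation characterizes it.

\subsection*{Stochastic optimal transport}
The main results of \cite{B} (Theorems 5.1 and 5.2; we use the numbering of the arXiv version) concern two targets. The first one jumps with an intensity $\lambda(t)$, which has to satisfy a power bound and a further technical condition. The second one is translated by a Brownian noise of intensity $\sigma(t)\sim \sigma_0(T-t)^\gamma$, with $\gamma>\frac12$ and a cost of quadratic growth. In both cases $U$ is identified as the only viscosity solution whose difference with the deterministic value $U_{det}$ tends uniformly to $0$ as $t\to T$. It is left open in \cite[Section 3.3]{B} whether the technical condition can be dropped and whether $\gamma>0$ suffices.

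We allow any target $\nu_T=g(Y_T)$, where $Y$ is a Feller process on a compact metric space and $g$ is continuous. The precise statements are gathered in Section \ref{sec:summary}. They can be described as follows.
\begin{itemize}
\item \emph{Controllability.} If the cost grows like $|z|^k$, with $k>1$, the value is finite if and only if
\[
\int^T\frac{\min\{\E\, W_k^k(\eta,\nu_T)\,:\,\eta\text{ is known at time }s\}}{(T-s)^k}\,ds<\infty .
\]
\item \emph{Uniqueness.} If the cost is doubling, any continuous solution which is bounded from below and blows up away from the target equals $U$ plus a space-time harmonic function of $Y$. The normalization ``$0$ on the target'' then singles out $U$. Without the doubling condition this is false, even for a convex cost.
\item \emph{The two models of \cite{B}.} For jumps, both conditions on $\lambda$ are replaced by one integrability condition, which is also necessary for costs of power growth. For the Brownian target, the exact range is $\gamma>\frac12-\frac1k$, hence $\gamma>0$ in the quadratic case. For the cost $|z|^k$ we also find the exact range in which $U-U_{det}\to0$. It is again $\gamma>0$ when $k=2$. For other quadratic costs allowed in \cite{B}, however, this convergence fails for all $\gamma\le\frac12$, so that a different terminal condition is really needed.
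\end{itemize}

For a real valued target and a quadratic cost, the reachable targets were characterized by Bank, Soner and Vo\ss{} \cite[Lemma 5.4]{BSV}; see also \cite{BV,WYYY}. Our criterion is a metric, $L^k$ form of theirs, and its proof follows the trace method of real interpolation \cite[Section 3.12]{BLo}. Finite dimensional Hamilton-Jacobi equations with infinite data are studied in \cite{CLS,BVD}.

\subsection*{Hamilton-Jacobi-Bellman equations on the set of probability measures}
The comparison principles of \cite{B} are proved by doubling variables. They assume that $|H(x,p)-H(x',p)|\le C(1+|p|)|x-x'|$, and each target requires its own argument. The theory has since been extended to unbounded solutions by Bertucci and Lions \cite{BL26}, and to equations with idiosyncratic or common noise, see for instance \cite{BL24,DJS,BEHZ}. We refer to \cite{Bbook} for a recent account. These works face difficulties which are absent here, such as non-convex Hamiltonians or a diffusing state. To our knowledge, they give neither sharp conditions for the terminal constraint nor a comparison principle for general Feller generators.

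We take another route, which uses the convexity of $H$ in $p$ but only its continuity in $x$. Let $S$ be the Lax-Oleinik operator of the deterministic problem over one time step, and let $P$ be the transition operator of the target. Sub-solutions lie below the iterates of $SP$, and super-solutions lie above those of $PS$. The comparison principle then follows from the identity $(SP)^nS=S(PS)^n$. Product formulas for viscosity solutions are classical \cite{Sou,BS}, and so are lower bounds obtained by showing the future to the controller \cite{Rog}. Here they replace the doubling of the variable $Y$, so that no form of Ishii's lemma is needed.

\subsection*{Organisation of the paper}
Section \ref{sec:model} sets up the problem and represents its value by a splitting scheme. Section \ref{sec:comp} contains the comparison principle. In Section \ref{sec:bounds} we estimate the value near the final time. Section \ref{sec:uniq} deals with uniqueness under the singular terminal condition. The main theorems are assembled in Section \ref{sec:conclusion}. No result of \cite{B} is used in the proofs.

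\subsection*{Notation}
\begin{itemize}
\item The distance on $\T^d=\R^d/\mathbb Z^d$ is $|x-x'|$. The set $\mptd$ of probability measures is compact, $W_k$ is the Wasserstein distance of order $k$, and $\Pi(\mu,\mu')$ is the set of couplings.
\item We represent measures by random variables on an auxiliary space, with expectation $\bE$ and law $\cL$. Couplings sharing a marginal are glued without comment. The symbol $\E$ is kept for the noise of the target.
\item We write $V(t)$ for $V(t,\cdot,\cdot)$, and $\tau=T-t$. The upper and lower semicontinuous (usc, lsc) envelopes of $V$ are $V^*$ and $V_*$. Constants $C,c>0$ may change from line to line.
\item If $F$ is lsc on a product $A\times A'$ of metric spaces with $A'$ compact, then $\min_{A'}F$ is lsc and a minimizer can be chosen as a Borel function on $A$ \cite[Propositions 7.32 and 7.33]{BSh}. All minimizers below are chosen in this way.
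\end{itemize}

\section{From the deterministic cost to the stochastic problem}\label{sec:model}
Hypotheses \ref{hyp:L} and \ref{hyp:Y} below are in force throughout the paper.

\subsection{The deterministic problem}
\begin{hyp}\label{hyp:L}
The cost $L:\T^d\times\R^d\to[0,\infty)$ is continuous and superlinear: for each $A>0$ there is $M_A\geq 0$ such that $L(x,z)\ge A|z|-M_A$.
\end{hyp}
The Hamiltonian $H(x,p)=\sup_z\{-p\cdot z-L(x,z)\}$ is then continuous, and convex in $p$. Set $N_R=\max\{L(x,z):|z|\le R\}$. For $h>0$ define
\[
c_h(x,x')=\inf_q\int_0^hL(q_r,\dot q_r)\,dr,\qquad \cC_h(\mu,\mu')=\inf_{\pi\in\Pi(\mu,\mu')}\int c_h\,d\pi,
\]
where $q$ ranges over the Lipschitz paths from $x$ to $x'$. By mollification and dominated convergence, smooth paths give the same infimum. The next lemma uses two classical devices: the reparametrization of Clarke and Vinter \cite{CV}, and the mollification of sub-solutions of convex equations.

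\begin{Lemma}\label{lem:c}
The function $(h,x,x')\mapsto c_h(x,x')$ is locally Lipschitz on $(0,\infty)\times\T^{2d}$. For all $h,\eta>0$ there is a smooth function $u$ on $[0,h]\times\T^{2d}$ such that
\be\label{eq:u}
u(0,x,x)\le0,\qquad u(h,x,x')\ge c_h(x,x')-\eta,\qquad \partial_ru+H(x',-\nabla_{x'}u)<0 .
\ee
\end{Lemma}
\begin{proof}
Adding two segments to a path shows that $c_{h+\delta}(x_1,x_1')\le c_h(x,x')+N_1\delta$ whenever $|x-x_1|+|x'-x_1'|\le\delta$. Now let $h$ vary in a compact subset of $(0,\infty)$ and let $\delta\le h/4$. An almost optimal path for $c_{h+\delta}(x,x')$ has bounded action. By superlinearity its speed is at most some fixed $R$ on a set of times of measure $h/2$. Doubling the speed on a subset of measure $2\delta$ gives $c_h\le c_{h+\delta}+N_{2R}\delta$. These two inequalities prove the first claim.

For each $z$ we have $c_{r+\delta}(x,x'+\delta z)\le c_r(x,x')+\delta L(x',z)+o(\delta)$. Hence $\partial_rc+H(x',-\nabla_{x'}c)\le0$ at the points of differentiability. Fix $\eta'>0$, take $\delta$ small, and mollify $c_{r+\delta}(x,x')$ in all its variables at a much smaller scale. Since $H$ is convex in $p$ and locally uniformly continuous, we obtain a smooth $u'$ with $u'(0,x,x)\le\eta'$, $u'(h)\ge c_h-\eta'$ and $\partial_ru'+H(x',-\nabla_{x'}u')\le\eta'$. For $\eta'$ small, $u=u'-2\eta'(1+r)$ satisfies \eqref{eq:u}.
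\end{proof}

In particular $\cC_h(\mu,\mu')$ is continuous in all its arguments. Concatenating and cutting paths, we get
\be\label{eq:C}
\cC_{h+h'}(\mu,\mu')=\min_\rho\{\cC_h(\mu,\rho)+\cC_{h'}(\rho,\mu')\},\quad \cC_h(\mu,\mu)\le N_0h,\quad \cC_h\ge AW_1-M_Ah .
\ee

We use the relaxed controls of \cite[Section 3.1]{B}. A \emph{transport} from $\mu$ to $\mu'$ on $[t,s]$ is a measure $\Lambda=dr\,\Lambda_r(dx,dz)$, where the $\Lambda_r$ are probability measures on $\T^d\times\R^d$, such that $\int|z|\,d\Lambda<\infty$ and
\[
\int\varphi(s,\cdot)\,d\mu'-\int\varphi(t,\cdot)\,d\mu=\int(\partial_r\varphi+z\cdot\nabla_x\varphi)\,d\Lambda\qquad\text{for all }\varphi\in C^1 .
\]
Its cost is $J(\Lambda)=\int L\,d\Lambda$. For a.e.\ $r$ we can write $\Lambda_r=m_r(dx)\psi_r(x,dz)$, where $m$ is a continuous curve from $\mu$ to $\mu'$, and $m_r$ is determined by $\mu$ and the restriction of $\Lambda$ to $[t,r)$. For the weak convergence of measures, $J$ is lsc. By superlinearity, the triples $(\mu,\mu',\Lambda)$ with $J(\Lambda)\le A$ form a compact set.

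\begin{Lemma}\label{lem:det}
The least cost of a transport from $\mu$ to $\mu'$ on $[0,h]$ is $\cC_h(\mu,\mu')$, and a minimizer can be chosen as a Borel function of $(\mu,\mu')$. Moreover, every transport satisfies
\be\label{eq:speed}
W_k(m_r,m_{r'})\le\int_r^{r'}\Big(\int|z|^k\,d\Lambda_s\Big)^{1/k}ds\qquad(r<r',\ k\ge1).
\ee
\end{Lemma}
\begin{proof}
The curve $m$ solves the continuity equation with the integrable velocity $\bar z(r,x)=\int z\,\psi_r(x,dz)$. By the superposition principle \cite[Theorem 3.4]{AC}, there is a random absolutely continuous path $q$ with $\cL(q_r)=m_r$ and $\dot q_r=\bar z(r,q_r)$. Minkowski's inequality gives \eqref{eq:speed}. If $u$ is as in \eqref{eq:u}, then $\partial_ru+z\cdot\nabla_{x'}u\le L(x',z)$ for all $z$, and therefore
\[
\cC_h(\mu,\mu')-\eta\le\bE[u(h,q_0,q_h)-u(0,q_0,q_0)]\le\bE\int_0^h\!\!\int L(q_r,z)\psi_r(q_r,dz)\,dr=J(\Lambda).
\]
Conversely, if $\mu$ and $\mu'$ have finite supports, superposing finitely many paths gives transports of cost arbitrarily close to $\cC_h(\mu,\mu')$. The general case and the selection follow from the compactness noted above and the continuity of $\cC_h$.
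\end{proof}

\subsection{The target process and the HJB equation}
\begin{hyp}\label{hyp:Y}
The space $E$ is compact metric and $g:E\to\mptd$ is continuous. The family $(P_{t,s})_{0\le t\le s\le T}$ is a Markov transition function on $E$, with $P_{t,t}=Id$, and $(t,s,y)\mapsto P_{t,s}f(y)$ is continuous for every $f\in C(E)$.
\end{hyp}
Given $(t,y)$, let $Y$ be a process with $Y_t=y$ which is Markov, with these transitions, in a complete filtration $(\cF_s)$. The target is $\nu_T=g(Y_T)$. A control is \emph{admissible} if it is a random transport $\Lambda$ from $\mu$ to $\nu_T$ on $[t,T]$ whose restriction to $[t,s)$ is $\cF_s$-measurable for each $s$. We set
\[
U(t,\mu,y)=\inf_{\Lambda\text{ admissible}}\E\,J(\Lambda)\in[0,\infty].
\]
We shall compare $U$ with the deterministic value, and with the value of a controller who knows $\nu_T$ from the start:
\[
U_{det}(t,\mu,y)=\cC_{T-t}(\mu,g(y)),\qquad U_{ant}(t,\mu,y)=\E\,\cC_{T-t}(\mu,\nu_T).
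\]
Both are continuous for $t<T$.

If $\mathcal A_t$ denotes the generator of $Y$, the HJB equation reads
\be\label{hjb}
-\partial_tV+\int_{\T^d}H(x,D_\mu V(t,\mu,y)(x))\,\mu(dx)-\mathcal A_tV=0\quad\text{in }[0,T)\times\mptd\times E .
\ee
The terminal datum is the function $\chi(\mu,y)$ equal to $0$ if $\mu=g(y)$ and to $+\infty$ otherwise. We express it by two conditions, neither of which involves a rate:
\begin{gather}
V(t,\mu',y')\to+\infty\quad\text{as }(t,\mu',y')\to(T,\mu,y),\quad\text{whenever }\mu\ne g(y),\tag{T1}\label{T1}\\
\lim_{s\to T}P_{t,s}\Big[\min_\mu V(s,\mu,\cdot)\Big](y)=0\quad\text{for all }(t,y).\tag{T2}\label{T2}
\end{gather}

\begin{Ex}[Jumps]\label{ex:jump}
Let $E=\mptd$ and $g=Id$. The target jumps from $\nu$ to $\cT\nu$ with intensity $\lambda(t)$, where $\cT$ is continuous and $\lambda\ge0$ is continuous and integrable on $[0,T)$. Then $\mathcal A_tf(\nu)=\lambda(t)(f(\cT\nu)-f(\nu))$. The continuity of $\cT$ is not listed in \cite{B}. A Borel map $\cT$ fits in our setting as well, if the state is taken to be the sequence $(\nu,\cT\nu,\dots)\in\mptd^{\mathbb N}$, on which the jump acts as the shift.
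\end{Ex}
\begin{Ex}[Diffusion]\label{ex:diff}
Let $E=\T^d$, and let $g(w)=\nu^w$ be the translate by $w$ of a fixed measure $\nu$. Let $dY_t=\sigma(t)dB_t$, where $B$ is a Brownian motion and $\sigma$ is continuous and square integrable on $[0,T)$. Then $\mathcal A_t=\frac12\sigma^2(t)\Delta_w$. We write $\Sigma(t)=\int_t^T\sigma^2$.
\end{Ex}
Hypothesis \ref{hyp:Y} also covers targets whose shape changes continuously, such as empirical measures of jump-diffusions or Fleming-Viot processes.

\subsection{Two splitting schemes}
Let $F(\mu,y)$ be either lsc with values in $(-\infty,\infty]$, or bounded and usc. We let $P_{t,s}$ act on the variable $y$ and we define
\[
S_hF(\mu,y)=\inf_{\mu'}\{\cC_h(\mu,\mu')+F(\mu',y)\},\qquad Q_{t,s}=P_{t,s}S_{s-t},\qquad\bar Q_{t,s}=S_{s-t}P_{t,s}.
\]
In $Q_{t,s}$ the controller sees $Y_s$ before moving, whereas in $\bar Q_{t,s}$ the move comes first. These operators are monotone, commute with the addition of constants, and preserve both kinds of semicontinuity. They also commute with increasing limits of lsc functions, by compactness for $S_h$. By \eqref{eq:C}, we have $S_hS_{h'}=S_{h+h'}$ and $S_hF\le F+N_0h$, and $S_hF\to F$ uniformly as $h\to0$ if $F$ is continuous. Since $P_{t,s}S_h\le S_hP_{t,s}$,
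\be\label{eq:refine}
Q_{t,s}\le Q_{t,r}Q_{r,s}\le\bar Q_{t,r}\bar Q_{r,s}\le\bar Q_{t,s}\qquad(t<r<s).
\ee
For a subdivision $\Delta=\{t_0<\dots<t_n\}$ we set $Q_\Delta=Q_{t_0,t_1}\cdots Q_{t_{n-1},t_n}$, and we define $\bar Q_\Delta$ likewise. The two schemes differ only by a delay of one step.

\begin{Lemma}\label{lem:gap}
If $\Delta$ has constant step $h$ and $G$ is continuous, then
\[
0\le\bar Q_\Delta G-Q_\Delta G\le N_0h+\|S_hG-G\|_\infty .
\]
\end{Lemma}
\begin{proof}
Moving the parentheses gives $\bar Q_\Delta S_h=S_hQ_\Delta$. Hence $\bar Q_\Delta G-\|S_hG-G\|_\infty\le S_hQ_\Delta G\le Q_\Delta G+N_0h$.
\end{proof}

The rest of the paper is built on the two inequalities
\begin{gather}
V(t)\le\bar Q_{t,s}V(s)\qquad\text{for all }t<s<T,\label{sub}\\
V(t)\ge Q_{t,s}V(s)\qquad\text{for all }t<s<T.\label{super}
\end{gather}

\begin{Prop}\label{prop:value}
We have $U(t)=\sup_\Delta Q_\Delta\chi$, where $\Delta$ ranges over the subdivisions of $[t,T]$, and the supremum is the increasing limit along the dyadic ones. The function $U$ is lsc, $U\ge U_{ant}$, and $U$ satisfies \eqref{sub}, \eqref{super} and \eqref{T1}. If $U$ is finite, optimal controls exist and \eqref{T2} holds.
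\end{Prop}
In particular, $U$ does not depend on the filtration.
\begin{proof}
\textit{Step 1: the scheme is below the value.} Let $F_n=\chi$ and $F_j=Q_{t_j,t_{j+1}}F_{j+1}$. For an admissible control, the Markov property gives
\be\label{eq:onestep}
F_j(m_{t_j},Y_{t_j})\le\E\big[\cC_{t_{j+1}-t_j}(m_{t_j},m_{t_{j+1}})+F_{j+1}(m_{t_{j+1}},Y_{t_{j+1}})\,\big|\,\cF_{t_j}\big].
\ee
Summing and using Lemma \ref{lem:det}, we get $Q_\Delta\chi\le U(t)$.

\textit{Step 2: construction of a control.} Let $\Delta_i$ be the dyadic subdivision with step $h_i=2^{-i}\tau$, and suppose that $A=\lim_iQ_{\Delta_i}\chi(\mu,y)$ is finite. For each $i$, start from $m_t=\mu$ and let $m_{t_{j+1}}$ minimize $\cC_{h_i}(m_{t_j},\cdot)+F_{j+1}(\cdot,Y_{t_{j+1}})$. Then \eqref{eq:onestep} is an equality, so that $m_T=\nu_T$ almost surely. Joining these measures by Lemma \ref{lem:det}, we get a random transport $\Lambda^i$ from $\mu$ to $\nu_T$ with $\E J(\Lambda^i)\le A$. Its restriction to $[t,s)$ is $\cF_{(s+h_i)\wedge T}$-measurable.

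Let $(f_l)$ be dense in the unit ball of $C_0([t,T]\times\T^d\times\R^d)$. The vectors $(2^{-l}\int f_l\,d\Lambda^i)_l$ are bounded in $L^2(\Omega;\ell^2)$. By Mazur's lemma, there are convex combinations $\tilde\Lambda^i$ of $\Lambda^i,\Lambda^{i+1},\dots$ such that each $\int f_l\,d\tilde\Lambda^i$ converges almost surely. The constraints and the cost are linear. Hence $\tilde\Lambda^i$ is a transport from $\mu$ to $\nu_T$, and $\E\liminf J(\tilde\Lambda^i)\le A$ by Fatou's lemma. By compactness, $\tilde\Lambda^i$ converges almost surely to a transport $\Lambda$ from $\mu$ to $\nu_T$, and $\E J(\Lambda)\le A$. If $f$ is continuous with compact support in $[t,s)\times\T^d\times\R^d$, then $\int f\,d\tilde\Lambda^i$ is $\cF_s$-measurable for large $i$. So $\Lambda$ is admissible. This proves the formula and shows that $\Lambda$ is optimal.

\textit{Step 3: consequences.} As $S_h\chi(\mu,y)=\cC_h(\mu,g(y))$, the function $Q_{\Delta_i}\chi$ is continuous in $(t,\mu,y)$. Thus $U$ is lsc. The case $i=0$ gives $U\ge U_{ant}$, and \eqref{T1} follows from the last inequality in \eqref{eq:C}. For a dyadic subdivision $\Delta'$ of $[s,T]$ we have $Q_{t,s}Q_{\Delta'}\chi\le U(t)$, which gives \eqref{super} in the limit. By \eqref{eq:refine}, any $\Delta$ can be refined so as to contain $s$, and then $Q_\Delta\chi\le\bar Q_{t,s}U(s)$. This is \eqref{sub}. Finally, for a control of finite cost, Step 1 applied on $[s,T]$ and monotone convergence give $\E\,U(s,m_s,Y_s)\le\E J(\Lambda|_{[s,T]})$. The right side tends to $0$ as $s\to T$, whence \eqref{T2}.
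\end{proof}

\section{A comparison principle for an arbitrary target process}\label{sec:comp}
\subsection{Definition of viscosity solutions}
As in \cite{B}, a derivative in $\mu$ is a joint law of positions and momenta. In the variables $(t,y)$ we use test functions. If $\phi$ is bounded and Borel on $[t,t+r]\times E$ for some $r>0$, we set
\[
\cG\phi(t,y)=\lim_{h\downarrow0}\frac{P_{t,t+h}\phi(t+h,\cdot)(y)-\phi(t,y)}h
\]
whenever the limit exists in $\R$. For regular $\phi$, this is $(\partial_t+\mathcal A_t)\phi$.

\begin{Def}\label{def:visc}
Let $V$ be locally bounded on $[0,T)\times\mptd\times E$. Let $\Gamma$ be a compactly supported probability measure on $\T^d\times\R^d$ with first marginal $\mu$, and let $\phi$ be such that $\cG\phi(t,y)$ exists and $\phi(t,y)=V(t,\mu,y)$. The pair $(\phi,\Gamma)$ \emph{touches $V$ from above} at $(t,\mu,y)$ if there is $M$ such that
\be\label{eq:touch}
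V(s,\cL(X+\xi),y')\le\phi(s,y')+\bE[Z\cdot\xi]+M\bE|\xi|^2
\ee
for all $s\in[t,t+r]$, all $y'\in E$ and all random triples $(X,Z,\xi)$ with $\cL(X,Z)=\Gamma$ and $\xi\in L^2$. It \emph{touches $V$ from below} if the reverse inequality holds with $-M$ in place of $M$.

An usc (resp.\ lsc) function $V$ is a \emph{sub-solution} (resp.\ \emph{super-solution}) of \eqref{hjb} if
\[
-\cG\phi(t,y)+\int H\,d\Gamma\le0\qquad(\text{resp. }\ge0)
\]
whenever $(\phi,\Gamma)$ touches $V$ from above (resp.\ below) at $(t,\mu,y)$. We call $V$ a \emph{solution} if $V^*$ is a sub-solution and $V_*$ is a super-solution.
\end{Def}
This definition is compared with those of \cite{B} in Section \ref{sec:comments}.

\subsection{Viscosity solutions and splitting inequalities}
\begin{Prop}\label{prop:equiv}
A locally bounded usc function is a sub-solution if and only if it satisfies \eqref{sub}. A locally bounded lsc function is a super-solution if and only if it satisfies \eqref{super}.
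\end{Prop}
\begin{proof}
\textit{Step 1: \eqref{sub} implies the viscosity inequality.} Let $(\phi,\Gamma)$ touch $V$ from above, with $\cL(X,Z)=\Gamma$. Choose a bounded random variable $\alpha$ such that $H(X,Z)=-Z\cdot\alpha-L(X,\alpha)$. In \eqref{sub} with $s=t+h$, choose $\mu'=\cL(X+h\alpha)$. By \eqref{eq:touch},
\[
\phi(t,y)\le h\,\bE[L(X,\alpha)+Z\cdot\alpha]+P_{t,t+h}\phi(t+h,\cdot)(y)+o(h).
\]
We divide by $h$ and let $h\to0$.

\textit{Step 2: \eqref{super} implies the viscosity inequality.} Fix $R$ and $M$. We claim that, uniformly in $x$, in $|p|\le R$ and in $\xi\in[-\frac12,\frac12]^d$,
\be\label{eq:claim}
c_h(x,x+\xi)+p\cdot\xi-M|\xi|^2\ge-hH(x,p)-o(h).
\ee
Let $q$ be a path from $x$ to $x+\xi$ of length $\ell$, so that $\ell\ge|\xi|$. With $A=R+M\sqrt d+1$, the quantity $\int L(q,\dot q)+p\cdot\xi-M|\xi|^2$ is at least $\ell-M_Ah$. This is enough if $\ell\ge Ch$, where $C=M_A+\max_{|p|\le R}|H|$. Otherwise, for small $h$, we have $\xi=\int\dot q$, and the same quantity is at least $-\int_0^hH(q_r,p)\,dr-MC^2h^2$. The claim follows from the continuity of $H$.

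Let $(\phi,\Gamma)$ touch $V$ from below. For any $\mu'$, there is a triple $(X,Z,\xi)$ with $\cL(X,Z)=\Gamma$ and $\xi\in[-\frac12,\frac12]^d$, such that $(X,X+\xi)$ is optimal for $\cC_h(\mu,\mu')$. Hence \eqref{eq:claim} gives
\[
S_hV(t+h)(\mu,y')\ge\phi(t+h,y')-h\int H\,d\Gamma-o(h),
\]
uniformly in $y'$. We apply $P_{t,t+h}$, use \eqref{super} and let $h\to0$.

\textit{Step 3: sub-solutions satisfy \eqref{sub}.} Fix $t<s<T$, two measures $\mu,\mu'$ and $\eta>0$. By compactness of $\T^{2d}$, finitely many smooth paths and their affine perturbations provide, for every $(x,x')$, a path whose action is at most $c_{s-t}(x,x')+\eta$. So there is a random path $q$ on $[t,s]$, uniformly bounded in $C^2$, such that
\[
\cL(q_t)=\mu,\quad\cL(q_s)=\mu',\quad\int_t^sl\le\cC_{s-t}(\mu,\mu')+\eta,\quad\text{where }l(r)=\bE L(q_r,\dot q_r).
\]
Let $m_r=\cL(q_r)$, and let $f\in C(E)$ satisfy $f\ge V(s,\mu',\cdot)$. The usc function
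\[
\Psi(r,\rho,y)=V(r,\rho,y)-P_{r,s}f(y)-\frac1{2\eps}W_2^2(\rho,m_r)-\int_r^s(l+\eta)
\]
has a maximum on $[t,s]\times\mptd\times E$ at some $(\bar r,\bar\rho,\bar y)$, and $W_2^2(\bar\rho,m_{\bar r})\le C\eps$.

Suppose that $\bar r<s$. Let $X$, of law $\bar\rho$, be optimally coupled with $q_{\bar r}$, and let $\eps Z\in\R^d$ be a shortest representative of $X-q_{\bar r}$. Any increment $\xi$ can be glued to $(X,Z,q)$. Expanding $\bE|\eps Z+\xi-\int_{\bar r}^r\dot q|^2$, we find
\[
\frac{W_2^2(\cL(X+\xi),m_r)-W_2^2(\bar\rho,m_{\bar r})}{2\eps}\le\bE[Z\cdot\xi]-(r-\bar r)\bE[Z\cdot\dot q_{\bar r}]+C_\eps\big(\bE|\xi|^2+(r-\bar r)^2\big).
\]
Thus $V$ is touched from above at $(\bar r,\bar\rho,\bar y)$ by $\cL(X,Z)$ and $\phi(r,y)=P_{r,s}f(y)+\theta(r)$, where $\theta$ is $C^1$ and $\theta'(\bar r)=-\bE[Z\cdot\dot q_{\bar r}]-l(\bar r)-\eta$. Since $\cG\phi=\theta'$, we get
\[
\eta\le-\bE[Z\cdot\dot q_{\bar r}+H(X,Z)]-l(\bar r)\le\bE[L(X,\dot q_{\bar r})-L(q_{\bar r},\dot q_{\bar r})].
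\]
The right side tends to $0$ with $\eps$, because $\dot q$ is bounded. Hence $\bar r=s$ for small $\eps$, and $\limsup_{\eps\to0}\max\Psi\le0$ by upper semicontinuity. Evaluating $\Psi$ at $(t,\mu,y)$ gives
\[
V(t,\mu,y)\le P_{t,s}f(y)+\cC_{s-t}(\mu,\mu')+\eta(1+T).
\]
We let $\eta\to0$ and let $f$ decrease to $V(s,\mu',\cdot)$.

\textit{Step 4: super-solutions satisfy \eqref{super}.} Fix $t<s<T$, $\mu$ and $\eta>0$, and take $u$ as in \eqref{eq:u} with $h=s-t$. Let $f\in C(E)$ satisfy $f\le S_hV(s)(\mu,\cdot)$, and set
\[
\Phi(r,\rho)=\min_{\pi\in\Pi(\mu,\rho)}\int u(r-t,x,x')\,d\pi,\qquad\Psi(r,\rho,y)=V(r,\rho,y)+\Phi(r,\rho)-P_{r,s}f(y).
\]
Let $(\bar r,\bar\rho,\bar y)$ minimize $\Psi$ on $[t,s]\times\mptd\times E$, and suppose that $\bar r<s$. Let $(X_0,X)$ be optimal for $\Phi(\bar r,\bar\rho)$. Put $Z=-\nabla_{x'}u$ and $a=\bE\,\partial_ru$, where the derivatives are taken at $(\bar r-t,X_0,X)$. Using the coupling $(X_0,X+\xi)$, we find
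\[
\Phi(r,\cL(X+\xi))\le\Phi(\bar r,\bar\rho)+a(r-\bar r)-\bE[Z\cdot\xi]+C\big(\bE|\xi|^2+(r-\bar r)^2\big).
\]
So $V$ is touched from below by $\cL(X,Z)$ and $P_{r,s}f(y)+\theta(r)$, with $\theta'(\bar r)=-a$. It follows that $a+\bE H(X,Z)\ge0$, which contradicts \eqref{eq:u}. Therefore $\bar r=s$, and $\min\Psi\ge-\eta$ since $\Phi(s,\cdot)\ge\cC_h(\mu,\cdot)-\eta$. As $\Phi(t,\mu)\le0$, we obtain $V(t,\mu,y)\ge P_{t,s}f(y)-\eta$. We let $\eta\to0$ and let $f$ increase to $S_hV(s)(\mu,\cdot)$.
\end{proof}

\subsection{Comparison principle and viscosity property of the value}
\begin{Theorem}\label{thm:comp}
Under Hypotheses \ref{hyp:L} and \ref{hyp:Y}, let $V$ be a sub-solution and $V'$ a super-solution of \eqref{hjb}. If $V(s)\le V'(s)$ for some $s<T$, then $V(t)\le V'(t)$ for all $t\le s$.
\end{Theorem}
\begin{proof}
Since $V(s)$ is usc and $V'(s)$ is lsc, Hahn's insertion theorem provides a continuous $G$ with $V(s)\le G\le V'(s)$. By Proposition \ref{prop:equiv}, $V(t)\le\bar Q_\Delta G$ and $Q_\Delta G\le V'(t)$ for every subdivision $\Delta$ of $[t,s]$. Lemma \ref{lem:gap} concludes the proof.
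\end{proof}

\begin{Prop}\label{prop:Usol}
If $U$ is locally bounded, it is a solution of \eqref{hjb}.
\end{Prop}
\begin{proof}
The function $U$ is lsc and satisfies \eqref{super}. Moreover $U(t)\le\bar Q_{t,s}U^*(s)$, and the right side is usc in $(t,\mu,y)$ for $t<s$. Hence $U^*$ satisfies \eqref{sub}, and Proposition \ref{prop:equiv} applies.
\end{proof}

\subsection{Comments on the notion of solution}\label{sec:comments}
In Examples \ref{ex:jump} and \ref{ex:diff}, solutions are defined in \cite[Section 2.4]{B} through jets. We read these definitions with the two variants indicated there. First, the increment $\xi$ is coupled arbitrarily with $(X,Z)$, as in the last remark of \cite[Section 2]{B} and in \cite{BL26}. Second, in the case of jumps no derivative in $\nu$ is required.

Steps 3 and 4 above only use test functions $P_{r,s}f(y)+\theta(r)$, where $f$ can be restricted to a dense subspace of $C(E)$. In Example \ref{ex:diff} we take $f$ smooth, so that a touching pair yields a jet. In Example \ref{ex:jump} these functions are $C^1$ in time, and \eqref{eq:touch} at $y'=\cT y$ compares the nonlocal terms of $V$ and $\phi$. Hence sub- and super-solutions in the sense of \cite{B} satisfy \eqref{sub} and \eqref{super}. \emph{All our uniqueness results therefore apply to them.}

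The converse holds when $L\ge c|z|^2-C$. Indeed, for each $\eps>0$, a jet of a locally bounded semicontinuous function yields \eqref{eq:touch} with an additional error $\eps(\bE|\xi|^2)^{1/2}$. Here $\phi$ is the Taylor polynomial of the jet near $y$ (in Example \ref{ex:jump}, at $y$, completed by $V(t,\mu,\cT y)$ at $\cT y$), perturbed by $O(\eps)$, and it is a large constant elsewhere. The additional error is $O(\eps h)$ in Step 1. In Step 2 it is at most $\eps h+\eps\bE|\xi|^2/h$, which amounts to replacing $L$ by $L-\eps(1+|z|^2)$. One then lets $\eps\to0$. For costs of slower growth, our existence statements are meant in the sense of Definition \ref{def:visc}.

\section{Bounds on the value near the singularity}\label{sec:bounds}
We say that $L$ has \emph{growth $k$}, for some $k>1$, if
\[
C^{-1}|z|^k-C\le L(x,z)\le C(1+|z|^k).
\]
In this case $c\,h^{1-k}W_k^k-Ch\le\cC_h\le C(h+h^{1-k}W_k^k)$.

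\subsection{A necessary and sufficient condition for controllability}
The uncertainty on the target which remains at time $s$ is measured by the continuous function
\[
e(s,y)=\min_{\eta\in\mptd}\int_EW_k^k(\eta,g(y'))\,P_{s,T}(y,dy').
\]
By the Markov property, $\E\,e(s,Y_s)$ is the minimum of $\E\,W_k^k(\eta,\nu_T)$ over the $\cF_s$-measurable random measures $\eta$. It is therefore non-increasing in $s$. We define
\be\label{eq:I}
I(t,y)=\int_t^T\frac{P_{t,s}e(s,\cdot)(y)}{(T-s)^k}\,ds\in[0,\infty].
\ee

\begin{Prop}\label{prop:crit}
If $L$ has growth $k$, there is $C$, depending only on $L$ and $k$, such that
\[
C^{-1}\Theta-C\tau\le U(t,\mu,y)\le C(\Theta+\tau),\qquad\text{where }\ \Theta=\frac{\E\,W_k^k(\mu,\nu_T)}{\tau^{k-1}}+I(t,y).
\]
\end{Prop}
\begin{proof}
The first term of $\Theta$ is at most $C(U_{ant}+\tau)\le C(U+\tau)$. For an admissible control, \eqref{eq:speed} and Hardy's inequality give
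\[
\int_t^T\frac{W_k^k(m_s,\nu_T)}{(T-s)^k}\,ds\le\Big(\frac k{k-1}\Big)^k\int|z|^k\,d\Lambda\le C(J(\Lambda)+\tau).
\]
Since $m_s$ is $\cF_s$-measurable, the expectation of the left side is at least $I(t,y)$. This proves the lower bound.

Suppose now that $\Theta<\infty$, and let $s_j=T-2^{-j}\tau$. Let $\eta_0=\mu$, and for $j\ge1$ let $\eta_j$ be the minimizer in $e(s_j,Y_{s_j})$. Put $e_j=\E\,W_k^k(\eta_j,\nu_T)$. By monotonicity, for $j\ge1$,
\[
(2^{-j}\tau)^{1-k}e_j\le2^k\int_{s_{j-1}}^{s_j}\frac{\E\,e(s,Y_s)}{(T-s)^k}\,ds .
\]
Thus $\sum_{j\ge0}(2^{-j}\tau)^{1-k}e_j\le2^k\Theta$, and in particular $\eta_j\to\nu_T$ almost surely. We stay at $\mu$ on $[s_0,s_1]$, and for $j\ge1$ we move optimally from $\eta_{j-1}$ to $\eta_j$ on $[s_j,s_{j+1}]$. This control is adapted. As $\E\,W_k^k(\eta_{j-1},\eta_j)\le2^{k-1}(e_{j-1}+e_j)$, its expected cost is at most $C(\tau+\Theta)$. It ends at $\nu_T$, so it is admissible.
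\end{proof}

\subsection{The case of jumps}
In Example \ref{ex:jump}, let $\omega(t)=\sup\{U_{det}(s,\mu,\nu):s\le t,\ \mu,\nu\in\mptd\}$.
\begin{Prop}\label{prop:jump}
For any cost satisfying Hypothesis \ref{hyp:L},
\[
|U(t,\mu,\nu)-U_{det}(t,\mu,\nu)|\le\int_t^T\lambda(s)\omega(s)\,ds .
\]
If $L$ has growth $k$, $\cT\nu\ne\nu$ and $\int_0^T\lambda\omega=\infty$, then $U(t,\mu,\nu)=\infty$ for all $t$ and $\mu$.
\end{Prop}
\begin{proof}
Set $U_{det}(T)=\chi$. By \eqref{eq:C}, $S_{s-r}U_{det}(s)=U_{det}(r)$ for $r<s\le T$. A jump occurs in $[r,s]$ with probability at most $\int_r^s\lambda$, and $0\le U_{det}(r)\le\omega(r)$. Hence $|Q_{r,s}U_{det}(s)-U_{det}(r)|\le\int_r^s\lambda\omega$. We add these errors along a subdivision and apply Proposition \ref{prop:value}.

For the second claim, let $\ell(s)=\int_s^T\lambda$. The events of no jump and of exactly one jump in $[s,T]$ give $e(s,\nu)\ge c\,\ell(s)W_k^k(\nu,\cT\nu)$. Moreover $P_{t,s}e(s,\cdot)(\nu)\ge\exp(-\ell(0))\,e(s,\nu)$. Since $\omega(s)\le C(T-s)^{1-k}$, Fubini's theorem shows that $\int_t^T\ell(s)(T-s)^{-k}ds=\infty$. Thus $I(t,\nu)=\infty$.
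\end{proof}

\subsection{The case of a target pushed by a diffusion}
We turn to Example \ref{ex:diff}. If $\nu$ is the Lebesgue measure the target is constant, so we exclude this case.

\begin{Prop}\label{prop:diff}
Assume that $L$ has growth $k$. If
\be\label{eq:sigma}
\int_0^T\frac{\Sigma(s)^{k/2}}{(T-s)^k}\,ds<\infty
\ee
fails, then $U\equiv\infty$. If it holds, then $I$ is finite and continuous, and $V=U$ satisfies
\be\label{eq:rate}
C^{-1}\frac{W_k^k(\mu,\nu^w)}{\tau^{k-1}}-o(1)\le V(t,\mu,w)\le C\frac{W_k^k(\mu,\nu^w)}{\tau^{k-1}}+o(1)
\ee
for some $C$, where $o(1)\to0$ uniformly in $(\mu,w)$ as $t\to T$.
\end{Prop}
\begin{proof}
The function $e$ does not depend on $w$, and $e(s)\le C\Sigma(s)^{k/2}$, as the choice $\eta=\nu^w$ shows. Some Fourier coefficient $\hat\nu(n)$, $n\ne0$, does not vanish, so that $W_1(\nu^a,\nu^{a'})\ge c|\sin(\pi n\cdot(a-a'))|$. Let $G,G'$ be independent copies of $\int_s^T\sigma\,dB$. Then
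\[
2^ke(s)\ge\E\,W_k^k(\nu^G,\nu^{G'})\ge c\,\Sigma(s)^{k/2}.
\]
Hence $I$ depends only on $t$, and it is finite exactly when \eqref{eq:sigma} holds. In that case, since $\Sigma$ is non-increasing,
\be\label{eq:small}
\tau^{1-k}\,\E\,W_k^k(\nu^w,\nu_T)\le C\tau^{1-k}\Sigma(t)^{k/2}\le C\int_{t-\tau}^t\frac{\Sigma(s)^{k/2}}{(T-s)^k}\,ds\longrightarrow0 .
\ee
Proposition \ref{prop:crit} and the triangle inequality give \eqref{eq:rate}.
\end{proof}

We next ask when the finer behaviour $U-U_{det}\to0$ holds. The main difficulty is the lower bound. Because of the cut locus of the torus, $U_{det}$ is not convex in $w$, so Jensen's inequality is not available.

\begin{Prop}\label{prop:asym}
Let $L(x,z)=|z|^k$ and $\sigma(t)\sim\sigma_0(T-t)^\gamma$, with $\sigma_0\ne0$ and $\gamma>-\frac12$. If
\be\label{eq:gamma}
\gamma>\max\Big(\frac12-\frac1k,\ \frac k2-1\Big),
\ee
then $\sup_{\mu,w}|U-U_{det}|(t,\mu,w)\to0$ as $t\to T$. If \eqref{eq:gamma} fails and $\nu=\delta_0$, this convergence fails.
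\end{Prop}
\begin{proof}
Let $t$ be close to $T$. Here $U_{det}=\tau v^k$, where $v=W_k(\mu,\nu^w)/\tau\le\sqrt d/\tau$. We use two facts. First, if $b$ is a centered Gaussian vector and $\beta^2=\E|b|^2$, Taylor's formula gives
\be\label{eq:taylor}
\E|z+b|^k\le|z|^k+C\beta^k+C\mathbf 1_{k\ge2}|z|^{k-2}\beta^2 .
\ee
Second, if $b$ is an integrable function of time, the image of a transport under the map $(s,x,z)\mapsto(s,x+\int_t^sb,z+b_s)$ is a transport, whose end point is translated by $\int_t^Tb$.

\textit{Step 1: upper bound.} Let $b_s=\int_t^s\sigma(r)(T-r)^{-1}dB_r$ and $\beta_s^2=\E|b_s|^2$. Choose $\gamma'\le\gamma$ in $(\frac12-\frac1k,\frac12)$. Then $\beta_s\le C(T-s)^{\gamma'-1/2}$, so that $\int_t^T\beta_s^k\,ds\to0$ as $t\to T$. If $k\ge2$, we also have $\int_t^T\beta_s^2\,ds\le C\tau^{2\gamma}$. Moreover $\int_t^Tb=\int_t^T\sigma\,dB$. We translate by $b$ an optimal transport from $\mu$ to $\nu^w$, whose speeds are at most $\sqrt d/\tau$. The result is admissible, and \eqref{eq:taylor} gives
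\[
U\le U_{det}+o(1)+C\mathbf 1_{k\ge2}\,\tau^{2-k+2\gamma}=U_{det}+o(1).
\]

\textit{Step 2: lower bound.} We now remove the noise by a backward martingale. Let $b_s=\int_s^T\sigma(r)(r-t)^{-1}dB_r$ and $\beta_s^2=\E|b_s|^2$. Splitting the integral at $t+\tau/2$, we see that $\beta_s^2\le C\tau^{2\gamma}/(s-t)$. Again $\int_t^Tb=\int_t^T\sigma\,dB$, but now $b_s$ is independent of $\cF_s$. Let $\Lambda$ be an optimal control, and set
\[
a_s^k=\E\int|z|^k\,d\Lambda_s,\qquad\tilde a_s^k=\E\int|z-b_s|^k\,d\Lambda_s .
\]
The translate of $\Lambda$ by $-b$ is almost surely a transport from $\mu$ to $\nu^w$. By \eqref{eq:speed} and Jensen's inequality, $\tau v\le\int_t^T\tilde a_s\,ds$. For a.e.\ $s$, the measure $\Lambda_s$ is $\cF_s$-measurable, so \eqref{eq:taylor} gives
\[
\tilde a_s^k\le a_s^k+C\beta_s^k+C\mathbf 1_{k\ge2}\,a_s^{k-2}\beta_s^2 .
\]
If $k<2$, then $U_{det}\le\int\tilde a^k\le U+C\tau^{k\gamma+1-k/2}$, and the exponent is positive.

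If $k\ge2$, then $\tilde a_s^2\le a_s^2+C\beta_s^2$. Let $\varphi(a)=a^k$ for $a\le v$, and extend $\varphi$ by its tangent line for $a\ge v$. It is convex and non-decreasing, $\varphi(a)\le a^k$, and $\varphi'(a)\le kv^{k-2}\min(a,v)$. Therefore
\[
U_{det}=\tau\varphi(v)\le\int_t^T\varphi(\tilde a_s)\,ds\le U+Cv^{k-2}\int_t^T\min(\beta_s^2,v\beta_s)\,ds .
\]
Splitting the last integral at $s-t=\tau^{2\gamma+2}$, we get $U_{det}\le U+C\tau^{2-k+2\gamma}|\log\tau|$.

\textit{Step 3: sharpness.} If $\gamma\le\frac12-\frac1k$, then \eqref{eq:sigma} fails and $U\equiv\infty$. Otherwise, let $\nu=\delta_0$, $w=0$, $x=(\frac14,0,\dots,0)$ and $G=\int_t^T\sigma\,dB$. The function $|\cdot|^k$ is smooth near $x$ and its Laplacian is positive there. Hence, at $\mu=\delta_x$,
\[
U-U_{det}\ge U_{ant}-U_{det}=\tau^{1-k}\big(\E|x-G|^k-|x|^k\big)\ge c\,\tau^{1-k}\Sigma(t)\ge c\,\tau^{2-k+2\gamma}.
\]
This does not tend to $0$ if $\gamma\le\frac k2-1$.
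\end{proof}

\begin{Ex}\label{ex:half}
For general costs of quadratic growth, the restriction $\gamma>\frac12$ cannot be removed from the statement $U-U_{det}\to0$. Let $d=2$, $\langle a\rangle=\sqrt{1+a^2}$ and $L(z)=(\langle z_1\rangle+\langle z_2\rangle)^2$. This cost is smooth and convex, and it satisfies the assumptions of \cite[Theorem 5.2]{B}. By convexity, $c_\tau(x,x')=\tau L(|x_1-x_1'|/\tau,|x_2-x_2'|/\tau)$. Take $\nu$, $w$, $x$ and $G$ as in Step 3. On the circle, $|\frac14-G_1|+|\frac14+G_1|=\frac12$, so that $\E|\frac14-G_1|=\frac14$. If $\gamma\le\frac12$, then $\E\langle|G_2|/\tau\rangle\ge1+c$. Jensen's inequality now gives
\[
U_{ant}-U_{det}\ge\tau\big(\langle\tfrac1{4\tau}\rangle+1+c\big)^2-\tau\big(\langle\tfrac1{4\tau}\rangle+1\big)^2\ge\frac c2 .
\]
\end{Ex}

\section{Uniqueness under the singular terminal condition}\label{sec:uniq}
\subsection{Comparison with the value function}
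\begin{Prop}\label{prop:sing}
Let $V$ be locally bounded.
\begin{itemize}
\item[(i)] Assume that $V$ is lsc and satisfies \eqref{super}, \eqref{T1} and $\liminf_{s\to T}\inf V(s)\ge0$. Then $V\ge U$.
\item[(ii)] Assume that $V$ is usc or lsc and satisfies \eqref{sub}. Assume also that, for $s$ close to $T$,
\[
V(s,\mu,y)\le C\,U_{ant}(s,\mu,y)+b(s,y),
\]
where $b\ge0$ is Borel and $\lim_{s\to T}P_{t,s}b(s,\cdot)(y)=0$ for all $(t,y)$. Then $V\le U$.
\end{itemize}
\end{Prop}
\begin{proof}
(i) Let $\chi_N(\mu,y)=NW_1(\mu,g(y))$ and $\eps>0$. By compactness, $V(s)\ge\chi_N-\eps$ for $s$ close to $T$. Let $\Delta$ be a subdivision of $[t,T]$, and let $\Delta_s$ be obtained by moving its last point to $s$. Then $V(t)\ge Q_{\Delta_s}\chi_N-\eps$. Letting $s\to T$, $\eps\to0$ and $N\to\infty$, we get $V(t)\ge Q_\Delta\chi$. We conclude by Proposition \ref{prop:value}.

(ii) Let $\Lambda$ be an admissible control with $\E J(\Lambda)<\infty$, and let $(t_j)$ be a subdivision of $[t,s]$ with constant step $h$. We follow $m$ with a delay of one step. With the convention $m_{t_{-1}}=\mu$, \eqref{sub} gives
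\[
V(t_j,m_{t_{j-1}},Y_{t_j})\le\cC_h(m_{t_{j-1}},m_{t_j})+\E\big[V(t_{j+1},m_{t_j},Y_{t_{j+1}})\,\big|\,\cF_{t_j}\big].
\]
Summing, we obtain
\[
V(t,\mu,y)\le N_0h+\E J(\Lambda)+C\,\E\,U_{ant}(s,m_{s-h},Y_s)+P_{t,s}b(s,\cdot)(y).
\]
Let $h\to0$. Since $U_{ant}(s)$ is continuous, the third term converges to $C\,\E\,\cC_{T-s}(m_s,\nu_T)$, which is at most $C\,\E J(\Lambda|_{[s,T]})$. Letting $s\to T$ gives $V(t,\mu,y)\le\E J(\Lambda)$.
\end{proof}

\subsection{Classification of the solutions which blow up}
The bound required in (ii) is automatic for continuous solutions when the cost is doubling, in the following sense.
\begin{hyp}\label{hyp:doub}
There is $K\ge1$ such that, for all $x,x',x''\in\T^d$ and $z,z'\in\R^d$,
\[
L(x,z\pm z')\le K\big(1+L(x',z)+L(x'',z')\big).
\]
\end{hyp}
It holds if $L$ has growth $k$, and also for costs such as $|z|\log(1+|z|)$. Let $d_h$ and $\cD_h$ be defined as $c_h$ and $\cC_h$, for the translation invariant cost $1+L(0,z)$. Let $d_0$ and $\cD_0$ be $0$ on the diagonal and $+\infty$ elsewhere. Adding or subtracting two paths, we see that Hypothesis \ref{hyp:doub} implies
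\begin{gather}
c_h(x,x_1+x''-x')\le K\big(d_h(x,x_1)+c_h(x',x'')\big),\label{eq:add}\\
\cD_h(\mu,\mu')\le C\big(h+\cC_h(\mu,\nu)+\cC_h(\mu',\nu)\big).\label{eq:tri}
\end{gather}
The next lemma is an inequality of Harnack type. It does not depend on the size of the terminal datum.

\begin{Lemma}\label{lem:harnack}
Assume Hypothesis \ref{hyp:doub}. If $F\ge0$ is lsc and $\Delta$ is a subdivision of $[t,s]$, then
\[
\bar Q_\Delta F(\mu,y)\le K\big(\bar Q_\Delta F(\mu',y)+\cD_{s-t}(\mu,\mu')\big)\qquad\text{for all }\mu,\mu',y .
\]
\end{Lemma}
\begin{proof}
Say that $F$ has the property $(\mathrm H_r)$ if $F(\mu,y)\le K(F(\mu',y)+\cD_r(\mu,\mu'))$ for all $\mu,\mu',y$. Every $F\ge0$ has $(\mathrm H_0)$, and the transition operators preserve $(\mathrm H_r)$. It remains to show that $S_hF$ has $(\mathrm H_{r+h})$ when $F$ has $(\mathrm H_r)$.

Fix $\mu,\mu',\mu''$, and choose $\rho$ such that $\cD_{h+r}(\mu,\mu')=\cD_h(\mu,\rho)+\cD_r(\rho,\mu')$. Let $X,X_1,X',X''$ have laws $\mu,\rho,\mu',\mu''$, the three successive pairs being optimal for $\cD_h$, $\cD_r$ and $\cC_h$. Put $\tilde\rho=\cL(X_1+X''-X')$. By \eqref{eq:add} and translation invariance,
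\[
\cC_h(\mu,\tilde\rho)\le K\big(\cD_h(\mu,\rho)+\cC_h(\mu',\mu'')\big),\qquad\cD_r(\tilde\rho,\mu'')\le\cD_r(\rho,\mu').
\]
Therefore
\[
S_hF(\mu,y)\le\cC_h(\mu,\tilde\rho)+F(\tilde\rho,y)\le K\big(\cC_h(\mu',\mu'')+F(\mu'',y)+\cD_{h+r}(\mu,\mu')\big),
\]
and we minimize over $\mu''$.
\end{proof}

\begin{Prop}\label{prop:class}
Assume Hypothesis \ref{hyp:doub}. Let $V$ be a continuous solution of \eqref{hjb} which is bounded from below and satisfies \eqref{T1}. Then the limit $\kappa(t,y)$ in \eqref{T2} exists, $\kappa(t)=P_{t,s}\kappa(s)$ for all $t<s<T$, and
\[
V(t,\mu,y)=U(t,\mu,y)+\kappa(t,y).
\]
\end{Prop}
\begin{proof}
After adding a constant, we may assume that $V\ge0$. Let $a(t,y)=\min_\mu V(t,\mu,y)$.

\textit{Step 1: the harmonic part.} Since $\cC_h\ge0$, \eqref{super} gives $a(t)\ge P_{t,s}a(s)$. Hence $P_{t,s}a(s)$ decreases, as $s\to T$, to an usc function $\kappa(t)$ with $0\le\kappa\le a$. By dominated convergence, $\kappa(t)=P_{t,s}\kappa(s)$. As $\kappa$ does not depend on $\mu$, subtracting a multiple of it from $V$ preserves \eqref{sub} and \eqref{super}.

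\textit{Step 2: lower bound.} For $\eps\in(0,1)$, the lsc function $V-(1-\eps)\kappa$ is at least $\eps V$. So it is non-negative and satisfies \eqref{T1}, and Proposition \ref{prop:sing}(i) shows that it is at least $U$. Thus $V_0:=V-\kappa\ge U$. Its minimum $a_0=a-\kappa$ satisfies $P_{t,s}a_0(s)\to0$ as $s\to T$.

\textit{Step 3: upper bound.} For a subdivision $\Delta$ of $[t,s]$ we have $Q_\Delta V(s)\le V(t)\le\bar Q_\Delta V(s)$. By Lemma \ref{lem:gap}, $\bar Q_\Delta V_0(s)=\bar Q_\Delta V(s)-\kappa(t)$ converges to $V_0(t)$ as the constant step of $\Delta$ tends to $0$. We apply Lemma \ref{lem:harnack}, with $\mu'$ a minimizer of $V(t,\cdot,y)$, and we let $s\to T$. This gives
\[
V_0(t,\mu,y)\le K\big(a_0(t,y)+\cD_\tau(\mu,\mu')\big).
\]
Taking the expectation of \eqref{eq:tri} with $\nu=\nu_T$, we have
\[
\cD_\tau(\mu,\mu')\le C\big(\tau+U_{ant}(t,\mu,y)+U_{ant}(t,\mu',y)\big).
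\]
By Step 2, the last term satisfies $U_{ant}(t,\mu',y)\le V_0(t,\mu',y)=a_0(t,y)$. Hence $V_0\le C(U_{ant}+a_0+\tau)$, and Proposition \ref{prop:sing}(ii) gives $V_0\le U$.
\end{proof}

\subsection{A cost for which uniqueness fails}
Hypothesis \ref{hyp:doub} cannot be dropped. The obstruction resembles the Lavrentiev phenomenon for costs of non-standard growth \cite{Z}. In the example below, the target can be approached cheaply from above or from below, but changing sides has a cost which stays positive up to the final time.

\begin{Prop}\label{prop:counter}
Let $d=2$ and $T\le8^{-5}$. Let $Y$ be a standard Brownian motion on $E=\T^1$, let $g(w)=\delta_{(w,0)}$, and let
\[
L(x,z)=|z|^{6/5}+\big(|z_1|+\Phi'(x_2)z_2\big)_+^2,\qquad\Phi(x_2)=\sin^2(2\pi x_2).
\]
This cost is convex in $z$, and $|z|^{6/5}\le L\le C(1+|z|^2)$. Equation \eqref{hjb} has two distinct non-negative continuous solutions satisfying \eqref{T1} and \eqref{T2}.
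\end{Prop}
\begin{proof}
\textit{Step 1: a barrier.} For $x\in\T^2$ and $Y_t=w$, define
\[
f(t,x,w)=\tau^{-1/5}\,\E|x-(Y_T,0)|^{6/5}+\tau^{-1}\,\E\big(|x_1-Y_T|-\Phi(x_2)\big)_+^2 .
\]
Along any path $X=(X^1,X^2)$ and for $r<r'$, we have
\[
|X^1_r-X^1_{r'}|+\Phi(X^2_{r'})-\Phi(X^2_r)\le\int_r^{r'}\big(|\dot X^1|+\Phi'(X^2)\dot X^2\big)_+ .
\]
Recall also that $(a+a')^p(h+h')^{1-p}\le a^ph^{1-p}+a'^ph'^{1-p}$ for $p>1$. By these inequalities and H\"older's, for any adapted path of finite expected cost, the process
\be\label{eq:submart}
r\mapsto\int_t^rL(X,\dot X)+f(r,X_r,Y_r)
\ee
is a submartingale. In the same way, $\E f(r,X_r,Y_r)\le\E\int_r^TL(X,\dot X)$ if $X_T=(Y_T,0)$.

Let $\mathcal O=\{-\frac12\le x_2\le0\}$. On $\partial\mathcal O$ the function $\Phi$ vanishes, so $f\ge c_0$ there for some constant $c_0>0$. Hence $G=\max(f,c_0\mathbf 1_{\mathcal O})$ is continuous. For $t<s<T$, consider the finite dimensional problem
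\[
u_s(t,x,w)=\inf\E\Big[\int_t^sL(X,\dot X)+G(s,X_s,Y_s)\Big],
\]
where $X$ is absolutely continuous and adapted to the filtration of $Y$, and $X_t=x$. By \eqref{eq:submart}, $u_s\ge f$. Stopping when $X$ hits $\partial\mathcal O$ shows that $u_s\ge c_0$ on $\mathcal O$.

\textit{Step 2: a cheap approach from above.} Start from $x=(w,\tau^{1/5})$, and take $X^2_r=(T-r)^{1/5}$ and $\dot X^1_r=\int_t^r(T-r')^{-1}dY_{r'}$. This path avoids $\mathcal O$ before time $T$ and ends at $(Y_T,0)$. The variable $\dot X^1_r$ is a centered Gaussian with variance at most $(T-r)^{-1}$. Since $X^2\le\frac18$, we have $\Phi'(X^2_r)\dot X^2_r\le-(T-r)^{-3/5}$. So the second term of $L$ has bounded expectation, while the first has expectation at most $C(T-r)^{-24/25}$. Therefore, for all $s$,
\be\label{eq:cheap}
u_s(t,(w,\tau^{1/5}),w)\le C\tau^{1/25}.
\ee

\textit{Step 3: compactness.} Let $\delta=|x-x'|\le(s-t)/2$. From $x$, we can reach $x'$ in time $\delta$, and then follow any path issued from $x'$, accelerated by the affine map from $[t+\delta,s]$ onto $[t,s]$. The new path is adapted and has the same end point. Since $L(x,\theta z)\le\theta^2L(x,z)$ for $\theta\ge1$,
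\[
u_s(t,x,w)\le C\delta+\Big(1+\frac{2\delta}{s-t}\Big)u_s(t,x',w).
\]
Moreover $u_s$ depends on $(x_1,w)$ only through $x_1-w$. Together with \eqref{eq:cheap}, this shows that $u_s(t)$ is bounded and Lipschitz, uniformly for $t$ in a compact subset of $[0,T)$ and $s$ close to $T$. The classical dynamic programming principle \cite{FS} states that $u_s(t,x,w)=\inf\E[\int_t^rL+u_s(r,X_r,Y_r)]$ for $t<r<s$. Restricting it to deterministic paths, and then using $\int_t^rL\ge c_{r-t}(x,X_r)$, we get
\be\label{eq:fd}
\E\min_{x'}\{c_{r-t}(x,x')+u_s(r,x',Y_r)\}\le u_s(t,x,w)\le\min_{x'}\{c_{r-t}(x,x')+\E\,u_s(r,x',Y_r)\}.
\ee
These inequalities and the Lipschitz bound give equicontinuity in time. Along a sequence $s\to T$, the functions $u_s$ thus converge locally uniformly to a continuous function $u$. It satisfies \eqref{eq:cheap} and \eqref{eq:fd}, as well as $u\ge\max(f,c_0\mathbf 1_{\mathcal O})$.

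\textit{Step 4: conclusion.} Let $V(t,\mu,w)=\int u(t,x,w)\,\mu(dx)$. Integrating \eqref{eq:fd} against $\mu$ gives \eqref{super} and \eqref{sub}, so $V$ is a solution. It satisfies \eqref{T1} because $u\ge f$, and \eqref{T2} by \eqref{eq:cheap}. The problem is invariant under $x_2\mapsto-x_2$, and the reflection of $V$ is another such solution. At $\mu=\delta_{(w,\tau^{1/5})}$, the reflected solution is at least $c_0$, whereas $V\le C\tau^{1/25}$. Hence they differ.
\end{proof}

\section{Conclusion and perspectives}\label{sec:conclusion}
\subsection{Summary of the results}\label{sec:summary}
Our main result concerns an arbitrary Feller target. Recall that $I$ is defined in \eqref{eq:I}.

\begin{Theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:L} and \ref{hyp:Y}.
\begin{itemize}
\item[(i)] Under Hypothesis \ref{hyp:doub}, every continuous solution of \eqref{hjb} which is bounded from below and satisfies \eqref{T1} has the form $U+\kappa$, where $\kappa$ does not depend on $\mu$ and $\kappa(t)=P_{t,s}\kappa(s)$. If it also satisfies \eqref{T2}, it equals $U$. This is false in general without Hypothesis \ref{hyp:doub}.
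\item[(ii)] If $L$ has growth $k>1$, then $U(t,\mu,y)<\infty$ if and only if $I(t,y)<\infty$.
\item[(iii)] If $L$ has growth $k>1$, then \eqref{hjb} has a continuous solution, bounded from below and satisfying \eqref{T1} and \eqref{T2}, if and only if $I$ is finite and continuous on $[0,T)\times E$. This solution is unique and equals $U$.
\end{itemize}
\end{Theorem}
\begin{proof}
Part (i) follows from Propositions \ref{prop:class} and \ref{prop:counter}, and part (ii) from Proposition \ref{prop:crit}. For (iii), note that $P_{t,s}I(s)(y)$ is the part of the integral \eqref{eq:I} which lies in $[s,T]$.

Assume that $I$ is finite and continuous. Proposition \ref{prop:crit} gives $U\le C(U_{ant}+I+\tau)$. The right side is continuous, so it also bounds $U^*$. By Proposition \ref{prop:Usol}, $U^*$ is a sub-solution, and Proposition \ref{prop:sing}(ii) gives $U^*\le U$. Thus $U$ is a continuous solution. It satisfies \eqref{T1} and \eqref{T2} by Proposition \ref{prop:value}.

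Conversely, if such a solution exists, it equals $U$ by (i). Then $a=\min_\mu U$ is continuous, and $I\le C(a+\tau)$ by Proposition \ref{prop:crit}. By Dini's theorem, the decreasing convergence $P_{t,s}a(s)\to0$ is locally uniform in $(t,y)$. So the integral \eqref{eq:I} converges locally uniformly, and $I$ is continuous.
\end{proof}

We now specialize to the two models of \cite{B}. Here uniqueness also holds among discontinuous solutions.

\begin{Theorem}\label{thm:jump}
In Example \ref{ex:jump}, assume only Hypothesis \ref{hyp:L} and $\int_0^T\lambda\omega<\infty$. Then $U$ is continuous, and it is the only locally bounded solution $V$ of \eqref{hjb} such that
\[
\lim_{t\to T}\sup_{\mu,\nu}|V(t,\mu,\nu)-U_{det}(t,\mu,\nu)|=0 .
\]
If $L$ has growth $k$ and $\cT\ne Id$, the condition $\int_0^T\lambda\omega<\infty$ is necessary for $U$ to be finite.
\end{Theorem}
\begin{proof}
By Propositions \ref{prop:jump} and \ref{prop:Usol}, $U$ is such a solution. Let $V$ be any of them. Since $U_{det}$ is continuous, $V^*(s)\le U(s)+o(1)$ and $U^*(s)\le V_*(s)+o(1)$ uniformly as $s\to T$. Theorem \ref{thm:comp} gives $V^*\le U\le U^*\le V_*$. The last claim is contained in Proposition \ref{prop:jump}.
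\end{proof}

\begin{Theorem}\label{thm:diff}
In Example \ref{ex:diff}, assume that $L$ is continuous and non-negative with growth $k>1$, and that $\nu$ is not the Lebesgue measure.
\begin{itemize}
\item[(i)] If \eqref{eq:sigma} fails, then $U\equiv\infty$, and no solution which is bounded from below satisfies \eqref{T1}.
\item[(ii)] If \eqref{eq:sigma} holds, then $U$ is the only continuous solution $V$ which is bounded from below, satisfies \eqref{T1}, and is such that $\sup_w|V(t,\nu^w,w)|\to0$ as $t\to T$. It is also the only locally bounded solution satisfying \eqref{eq:rate} for some $C$.
\item[(iii)] If $\sigma(t)\sim\sigma_0(T-t)^\gamma$ with $\sigma_0\ne0$, then \eqref{eq:sigma} is equivalent to $\gamma>\frac12-\frac1k$. If moreover $L=|z|^k$, then $U-U_{det}\to0$ uniformly, for every $\nu$, if and only if $\gamma>\max(\frac12-\frac1k,\frac k2-1)$.
\end{itemize}
\end{Theorem}
\begin{proof}
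Part (i) follows from Proposition \ref{prop:diff}, and from Proposition \ref{prop:sing}(i) applied to $V_*$ plus a constant. In (ii), $U$ has the stated properties by Proposition \ref{prop:diff} and Theorem \ref{thm:main}(iii). A continuous solution $V$ as in the statement equals $U+\kappa$. Evaluating at $\mu=\nu^w$ shows that $\kappa(s)\to0$ uniformly, so $\kappa=0$. If $V$ is a locally bounded solution satisfying \eqref{eq:rate}, then so do $V^*$ and $V_*$. By \eqref{eq:small}, $V^*\le CU_{ant}+o(1)$, and Proposition \ref{prop:sing} gives $V^*\le U\le V_*$. For (iii), we use $\Sigma(t)\sim c\,\tau^{2\gamma+1}$ and Proposition \ref{prop:asym}.
\end{proof}

\begin{Rem}
For $k=2$, Fubini's theorem turns \eqref{eq:sigma} into $\int_0^T\sigma^2(s)(T-s)^{-1}ds<\infty$, in agreement with \cite{BSV}. A constant non-zero volatility is allowed exactly when $k<2$.
\end{Rem}

\subsection{Approximation of the value}
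Proposition \ref{prop:value} gives a monotone convergent scheme in which the constraint is not penalized. Each step is a static transport problem followed by an expectation. Lemma \ref{lem:gap} bounds the gap between the two schemes for continuous terminal data. We have not looked for a rate in the presence of the constraint.

\subsection{More general control problems}
Our explicit criterion requires power growth, because Hardy's inequality fails for costs such as $|z|\log(1+|z|)$. We do not know the right replacement for a general target. If $I$ is finite but discontinuous, Theorem \ref{thm:main} shows that there is no continuous solution with the terminal conditions, and $U$ is then described by Proposition \ref{prop:value}. Finally, the splitting argument uses a convex Hamiltonian which does not depend on $t$ or $y$. It does not replace the doubling of variables for the non-convex equations of \cite{B,DJS}.

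\end{document}
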